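\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\de}{\partial}
\newcommand{\ti}[1]{\tilde{#1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cL}{\mathcal{L}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Convexity estimate]{The sharp power in the convexity estimate for curvature flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huisken-Sinestrari proved that singularities of mean convex mean curvature flow are convex. We show that for two-convex hypersurfaces, and in particular for mean convex surfaces in $\mathbb{R}^{3}$, their estimate holds for the flow with speed $H^{\alpha}$ if and only if $\alpha\leq1$. For every $\alpha>1$ we construct neckpinches modelled on a non-convex self-shrinker, also for powers of $\sigma_{k}$. For $\alpha>3$ we find closed non-convex self-shrinkers.
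\end{abstract}

\maketitle

\section{Introduction}
Let $M_{t}\subset\mathbb{R}^{n+1}$, $n\geq2$, $0\leq t<T$, be a maximal smooth family of closed hypersurfaces moving by
\begin{equation}\label{Flow}
\de_{t}X=-F\nu,\qquad F=f(\kappa)^{\alpha},
\end{equation}
where $\alpha>0$, $\nu$ is the outer unit normal and $\kappa_{1}\geq\cdots\geq\kappa_{n}$ are the principal curvatures. Throughout, $f$ is smooth, symmetric, positive, concave and homogeneous of degree one on an open convex symmetric cone $\Gamma$ containing the positive cone, $\de f/\de\kappa_{i}>0$, and $f$ extends continuously by zero to $\de\Gamma$. We also assume $(1,\cdots,1,0)\in\Gamma$, since otherwise only convex hypersurfaces are admissible. The main examples are the mean curvature $H$ and $(\sigma_{k}/\sigma_{l})^{1/(k-l)}$ for $0\leq l<k\leq n-1$. We call a hypersurface $p$-convex if $\kappa_{n-p+1}+\cdots+\kappa_{n}>0$.

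A solution satisfies the \emph{convexity estimate} if for every $\ve>0$ there is a constant $C_{\ve}$ such that
\begin{equation}\label{Convexity estimate}
\kappa_{n}\geq-\ve H-C_{\ve}\quad\text{on $M_{t}$ for all $t<T$}.
\end{equation}
This says that all blow-up limits are convex, and it is the starting point of the analysis of singularities. One would like to have it for the $H^{\alpha}$-flow, which Schulze \cite{Schulze08} used to prove isoperimetric inequalities, and for the flows by $\sigma_{k}$, which are the gradient flows of the quermassintegrals.

When $\alpha=1$, much is known. For mean convex mean curvature flow, (\ref{Convexity estimate}) is due to Huisken-Sinestrari \cite{HS99a,HS99b} (see also White \cite{White03}). Andrews-Langford-McCoy extended it to convex speeds \cite{ALM14} and to general speeds for surfaces \cite{ALM15}. For concave speeds, Brendle-Huisken \cite{BH17} and Langford-Lynch \cite{LL20} treated two-convex hypersurfaces, and Lynch \cite{Lynch22} treated a family of flows of $p$-convex hypersurfaces. See Sheng-Zhu \cite{SZ26} for recent work on exterior noncollapsing.

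When $\alpha\neq1$, convex solutions have been studied by Schulze \cite{Schulze05,Schulze06}, Andrews \cite{Andrews10} and many others. For non-convex solutions, the closest result is that of Alessandroni-Sinestrari \cite{AS10}, who proved (\ref{Convexity estimate}) for speeds asymptotic to $H/\log H$. To our knowledge, the validity of (\ref{Convexity estimate}) for the $H^{\alpha}$-flow was undecided for every $\alpha\neq1$. We settle it in the two-convex class, which for $n=2$ is the whole mean convex class.

\begin{theorem}\label{Main}
Let $n\geq2$ and $\alpha>0$. The convexity estimate holds for every closed two-convex solution of $\de_{t}X=-H^{\alpha}\nu$ if and only if $\alpha\leq1$.
\end{theorem}

The case $\alpha=1$ is \cite{HS99b}. The other cases follow from three more precise results. For $\alpha<1$, the estimate holds with a power rate.

\begin{theorem}\label{Positive}
Let $f=H$ and $0<\alpha<1$, and let $M_{0}$ be a closed immersed hypersurface. Assume one of the following:
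\begin{enumerate}
\item[(i)] $M_{0}$ is $p$-convex for some $2\leq p\leq n$, and $\alpha\geq1-\frac{2}{p}$;
\item[(ii)] $M_{0}$ is mean convex, and $n(1-\alpha)\leq4\alpha+2\alpha\sqrt{2+2\alpha}$.
\end{enumerate}
Then there is a constant $C$, depending only on $n$, $\alpha$ and $M_{0}$, such that
\[
\kappa_{n}\geq-CH^{\alpha}\quad\text{on $M_{t}$ for all $t<T$}.
\]
\end{theorem}

For $\alpha>1$, the obstruction comes from self-shrinkers, i.e., solutions of
\begin{equation}\label{Shrinker}
f(\kappa)^{\alpha}=\langle X,\nu\rangle,\qquad\kappa\in\Gamma.
\end{equation}
Closed mean convex self-shrinkers of mean curvature flow are round \cite{Huisken90}. Gao-Li-Ma \cite{GLM18} proved the same for closed \emph{strictly convex} solutions of (\ref{Shrinker}) when $f=\sigma_{k}^{1/k}$ and $\alpha\geq1$. We show that convexity cannot be dropped.

\begin{theorem}\label{Existence}
If $\alpha>1$, then (\ref{Shrinker}) has a smooth complete embedded rotationally symmetric solution $\Sigma\cong\mathbb{S}^{n-1}\times\mathbb{R}$, which is asymptotic to a double cone and has $\kappa_{n}<0$ everywhere. If $\alpha>3$, then (\ref{Shrinker}) also has a smooth embedded non-convex solution diffeomorphic to $\mathbb{S}^{n}$.
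\end{theorem}

For example, $\sigma_{k}(\kappa)=\langle X,\nu\rangle$ has a closed non-convex admissible solution whenever $4\leq k\leq n-1$.

\begin{theorem}\label{Neckpinch}
For every $\alpha>0$ and $\ve>0$, there is a closed embedded hypersurface $M_{0}$ with $\kappa\in\Gamma$, $\kappa_{1}=\cdots=\kappa_{n-1}>0$ and $\kappa_{n}\geq-\ve\kappa_{1}$, whose flow has the following properties.
\begin{enumerate}
\item[(i)] If $\alpha>1$, then $((1+\alpha)(T-t))^{-\frac{1}{1+\alpha}}M_{t}\to\Sigma$ smoothly on compact sets as $t\to T$. In particular, (\ref{Convexity estimate}) fails.
\item[(ii)] If $\alpha<1$ and $f=H$, then $\kappa_{n}/H^{\beta}$ is unbounded from below for every $\beta<\alpha$. So the exponent in Theorem \ref{Positive} is optimal.
\end{enumerate}
\end{theorem}

Thus for $\alpha>1$ the estimate fails for every $f$, in every dimension, and for almost convex initial data. This includes the scalar curvature flow for $n\geq3$. We do not decide (\ref{Convexity estimate}) for general mean convex hypersurfaces when $n\geq3$ and $\alpha<1$ violates condition (ii) of Theorem \ref{Positive}.

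The proof of Theorem \ref{Positive} rests on the idea in Chu's proof \cite{Chu} of the curvature estimate for $\sigma_{k}(\kappa)=f(X,\nu)$. We apply the maximum principle to the extreme principal curvature itself, made smooth by a perturbation, rather than to symmetric functions as in \cite{HS99b}. This produces additional third order terms, and they absorb the bad term created by the concavity of $H^{\alpha}$. Such terms were used for flows in \cite{Andrews07,Andrews10,Lynch22}, and the advantage of a sublinear speed was noticed in \cite{AS10}. Theorem \ref{Existence} is proved by shooting. Theorem \ref{Neckpinch} combines a lower barrier for $-\kappa_{n}$ at the neck with zero counting in the manner of \cite{AAG95,CM89}.

\section{Preliminaries}
We write $h_{ij}$ for the second fundamental form in an orthonormal frame, $|A|$ for its norm, and use further lower indices for covariant derivatives. Let $F^{ij}=\de F/\de h_{ij}$. The equation
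\begin{equation}\label{Jacobi}
\de_{t}J=F^{ij}J_{ij}+F^{ij}h_{im}h_{mj}J
\end{equation}
is satisfied by $F$, by the components of $\nu$, and by $\langle X,\nu\rangle-(1+\alpha)(T-t)F$. In particular $F\geq\min_{M_{0}}F>0$. If $T<\infty$, then $\kappa$ leaves every compact subset of $\Gamma$, by the regularity theory for increasing functions of concave operators (see \cite{Andrews04}). Hence $|A|$ is unbounded as $t\to T$.

When $f=H$, put $\mu=1-\alpha$ and $\cL=\alpha^{-1}H^{\mu}\de_{t}-\Delta$. From $\de_{t}h^{i}_{j}=\nabla^{i}\nabla_{j}F+Fh^{i}_{m}h^{m}_{j}$ and Simons' identity,
\begin{equation}\label{Evolution}
\begin{split}
\cL h^{i}_{j}&=-\mu\frac{H_{i}H_{j}}{H}+|A|^{2}h^{i}_{j}+\frac{\mu}{\alpha}Hh^{i}_{m}h^{m}_{j},\\
\cL H&=-\mu\frac{|\nabla H|^{2}}{H}+\frac{1}{\alpha}|A|^{2}H.
\end{split}
\end{equation}

A rotationally symmetric hypersurface is generated by a curve $(y(s),\rho(s))$, where $\rho$ is the distance to the $y$-axis, $y_{s}=\cos\theta$, $\rho_{s}=\sin\theta$ and $\nu=(-\sin\theta,\cos\theta)$. Its principal curvatures are $\lambda=\cos\theta/\rho$, with multiplicity $n-1$, and $\omega=-\theta_{s}$. We set
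\[
z=\frac{\omega}{\lambda},\qquad\zeta=\frac{\sin\theta}{\rho},\qquad\vp(z)=f(1,\cdots,1,z).
\]
The function $\vp$ is positive and concave with $\vp'>0$ on an interval $(-z_{*},\infty)$, where $0<z_{*}\leq n-1$ and $\vp(-z_{*})=0$. We have
\begin{equation}\label{Rotational}
\begin{aligned}
\lambda_{s}&=(\omega-\lambda)\zeta, & \zeta_{s}&=-\lambda\omega-\zeta^{2},\\
\lambda_{t}&=\zeta F_{s}+\lambda^{2}F,\qquad & \omega_{t}&=F_{ss}+\omega^{2}F.
\end{aligned}
\end{equation}
For a graph $\rho=\rho(y,t)$, with $W=(1+\rho_{y}^{2})^{1/2}$, the flow reads
\begin{equation}\label{Graph}
\rho_{t}=G[\rho]:=-W^{1-\alpha}\rho^{-\alpha}\vp(z)^{\alpha},\qquad z=-\frac{\rho\rho_{yy}}{W^{2}}.
\end{equation}
Both $\rho_{y}$ and $\rho_{t}$ solve
\begin{equation}\label{Linearized}
w_{t}=\mathsf{a}w_{yy}+\mathsf{b}w_{y}+\mathsf{c}w,
\end{equation}
where $\mathsf{a},\mathsf{b},\mathsf{c}$ are the derivatives of $G$ with respect to $\rho_{yy},\rho_{y},\rho$. Explicitly,
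\begin{equation}\label{Coefficients}
\begin{split}
\mathsf{a}&=\alpha W^{-1-\alpha}\rho^{1-\alpha}\vp^{\alpha-1}\vp'>0,\\
\mathsf{b}&=\rho_{y}W^{-1-\alpha}\rho^{-\alpha}\vp^{\alpha-1}\big((\alpha-1)\vp+2\alpha z\vp'\big),\\
\mathsf{c}&=\alpha W^{1-\alpha}\rho^{-1-\alpha}\vp^{\alpha-1}(\vp-z\vp')>0.
\end{split}
\end{equation}

We will use Angenent's theorem \cite{Angenent88}. Let $w$ solve a linear parabolic equation with smooth coefficients on a compact interval, with $w\neq0$ at the endpoints. Then the number of zeros of $w(\cdot,t)$ is finite for $t>0$, is nonincreasing, and drops across each time at which there is a multiple zero. This applies to the difference of two solutions of (\ref{Graph}), after modifying $\vp^{\alpha}$ outside the compact range of $z$ involved so that it is smooth on $\mathbb{R}$ with positive derivative.

\section{Proof of Theorem \ref{Positive}}
In this section $f=H$ and $0<\alpha<1$.

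\begin{proof}[Proof of Theorem \ref{Positive}]
For $1\leq q\leq n-1$, let $I=\{1,\cdots,n-q\}$ and $S_{q}=\sum_{j\notin I}\kappa_{j}$. We begin with the basic inequality.

\begin{lemma}\label{Calculation}
Let $\psi$ be smooth near $(X_{0},t_{0})$, $t_{0}>0$. Suppose that $\psi\leq S_{q}$ for $t\leq t_{0}$, with equality at $(X_{0},t_{0})$. If $D>0$ and $D\geq\sum_{i\in I}(\kappa_{i}-\kappa_{n})$ at this point, then, in a principal frame,
\[
\begin{split}
\cL\psi\geq{}&\sum_{j\notin I}\left(\frac{2(H_{j}-\psi_{j})^{2}}{D}-\frac{\mu H_{j}^{2}}{H}\right)+\frac{2}{qD}\sum_{i\in I}\psi_{i}^{2}\\
&+|A|^{2}S_{q}+\frac{\mu}{\alpha}H\sum_{j\notin I}\kappa_{j}^{2}.
\end{split}
\]
\end{lemma}

\begin{proof}
Extend the principal frame to a smooth orthonormal frame whose spatial covariant derivatives vanish at $(X_{0},t_{0})$. Let $B$ be the orthogonal projection onto the span of $\{e_{i}\}_{i\in I}$. For $\eta>0$, let $\ti{S}$ be the sum of the $q$ smallest eigenvalues of $h+\eta B$. The perturbation opens a spectral gap, so $\ti{S}$ is smooth near $(X_{0},t_{0})$. Moreover $\ti{S}\geq S_{q}\geq\psi$ for $t\leq t_{0}$, with equality at $(X_{0},t_{0})$. At this point $\nabla B=0$, and $(\Delta B)_{j}^{j}=(\de_{t}B)_{j}^{j}=0$ for $j\notin I$. The formulas for derivatives of eigenvalues give $\psi_{l}=\ti{S}_{l}=\sum_{j\notin I}h_{jjl}$ and
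\[
\cL\psi\geq\cL\ti{S}=\sum_{j\notin I}\cL h^{j}_{j}+2\sum_{l}\sum_{i\in I,\,j\notin I}\frac{h_{ijl}^{2}}{\kappa_{i}-\kappa_{j}+\eta}.
\]
We keep the terms with $l=i$ and $l=j$. By the Codazzi equation and the Cauchy-Schwarz inequality,
\[
\sum_{i\in I}\frac{h_{iij}^{2}}{\kappa_{i}-\kappa_{j}+\eta}\geq\frac{(H_{j}-\psi_{j})^{2}}{D+n\eta},\qquad
\sum_{j\notin I}\frac{h_{jji}^{2}}{\kappa_{i}-\kappa_{j}+\eta}\geq\frac{\psi_{i}^{2}}{q(D+\eta)}.
\]
Now use (\ref{Evolution}) and let $\eta\to0$.
\end{proof}

\begin{lemma}\label{p-convex}
Let $2\leq p\leq n-1$ and $\mu p\leq2$. If $M_{0}$ is $p$-convex, then so is $M_{t}$, and
\[
-\kappa_{n}<x_{0}H,\quad\text{where }x_{0}=\frac{p-1}{n-p}.
\]
\end{lemma}

\begin{proof}
Wherever $S_{p}>0$, we have $(n-p)\kappa_{n-p}\leq H-S_{p}<H$ and $-\kappa_{n}<(p-1)\kappa_{n-p}$. Hence $-\kappa_{n}<x_{0}H$ and $\sum_{i\leq n-p}(\kappa_{i}-\kappa_{n})<pH$. Let $0<\delta<\min_{M_{0}}S_{p}$. If $S_{p}=\delta$ at some first time, then Lemma \ref{Calculation} with $\psi=\delta$ and $D=pH$ gives
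\[
0\geq\left(\frac{2}{p}-\mu\right)\sum_{j>n-p}\frac{H_{j}^{2}}{H}+\delta|A|^{2}>0,
\]
which is impossible.
\end{proof}

Next we compare $-\kappa_{n}$ with a function of $H$. For a positive function $\Phi(H)$, write
\[
x=\frac{\Phi}{H},\qquad m=\Phi',\qquad E=H\Phi''+\mu\Phi'.
\]

\begin{lemma}\label{Barrier}
Let $\Phi$ be smooth near $H(X_{0},t_{0})$, $t_{0}>0$, and suppose that at this value
\begin{equation}\label{Conditions}
m\geq\alpha x,\qquad E\leq\frac{2m^{2}}{1+nx},\qquad E+\mu\leq\frac{2(1+m)^{2}}{1+nx}.
\end{equation}
Then it is impossible that $-\kappa_{n}\leq\Phi(H)$ near $(X_{0},t_{0})$ for $t\leq t_{0}$, with equality at $(X_{0},t_{0})$.
\end{lemma}

\begin{proof}
Otherwise, apply Lemma \ref{Calculation} with $q=1$, $\psi=-\Phi(H)$ and $D=H-n\kappa_{n}=(1+nx)H$. By (\ref{Evolution}),
\[
\psi_{l}=-mH_{l},\qquad\cL\psi=E\frac{|\nabla H|^{2}}{H}-\frac{m}{\alpha}|A|^{2}H.
\]
Therefore
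\[
\begin{split}
0\geq{}&\left(\frac{2(1+m)^{2}}{1+nx}-E-\mu\right)\frac{H_{n}^{2}}{H}+\left(\frac{2m^{2}}{1+nx}-E\right)\sum_{i<n}\frac{H_{i}^{2}}{H}\\
&+\left(\frac{m}{\alpha}-x\right)|A|^{2}H+\frac{\mu}{\alpha}H\Phi^{2}.
\end{split}
\]
The right-hand side is positive by (\ref{Conditions}).
\end{proof}

We now finish the proof. In each of three cases we give a function $\Phi\leq CH^{\alpha}$ such that $-\kappa_{n}<K\Phi(H/K)$ on $M_{0}$ for large $K$. After rescaling the flow we may take $K=1$. It then suffices to rule out a first point at which $-\kappa_{n}=\Phi(H)$.

\medskip
\noindent\emph{Case 1. Condition (ii) holds.} This includes (i) with $p=n\geq3$, since then $n\mu\leq2$ and $\alpha\geq\frac13$. Take $\Phi=H^{\alpha}$, so that $m=\alpha x$ and $E=0$. The last inequality in (\ref{Conditions}) is
\[
1+\alpha+(4\alpha-n\mu)x+2\alpha^{2}x^{2}\geq0,
\]
and this holds for all $x>0$ by (ii).

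\medskip
\noindent\emph{Case 2. $p=n=2$.} Let $\beta=\frac{1+\alpha}{2}$ and
\[
\Phi=H^{\beta}-\tfrac12H\quad\text{for $H\leq1$},\qquad\Phi=\tfrac12H^{\alpha}\quad\text{for $H\geq1$}.
\]
Then $\Phi\leq\frac12H^{\alpha}$ everywhere. If the contact occurs at $H\geq1$, we apply Lemma \ref{Barrier} to $\frac12H^{\alpha}$. Here $m=\alpha x$, $E=0$ and $x\leq\frac12$, so (\ref{Conditions}) holds. If it occurs at $H<1$, put $Y=1+2x=2H^{\beta-1}>2$. Then
\[
m=\frac{\beta Y-1}{2},\qquad E=\frac{\mu(\beta Y-2)}{4},\qquad m-\alpha x=\frac{\mu(Y-2)}{4}>0.
\]
The other two conditions in (\ref{Conditions}) are $\mu Y(\beta Y\mp2)\leq2(\beta Y\mp1)^{2}$. They hold because $\mu\leq2\beta$ and $\beta Y(\beta Y\mp2)=(\beta Y\mp1)^{2}-1$.

\medskip
\noindent\emph{Case 3. Condition (i) holds with $p\leq n-1$.} Take
\[
\Phi=x_{0}H\quad\text{for $H\leq1$},\qquad\Phi=\frac{x_{0}}{\alpha}(H^{\alpha}-\mu)\quad\text{for $H\geq1$}.
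\]
By Lemma \ref{p-convex}, the initial inequality holds for $K\geq\max_{M_{0}}H$, and a contact can only occur at $H>1$. There $E=0$, $m=x_{0}H^{-\mu}$ and $x=rm$, where
\[
r=1+\frac{\mu}{\alpha}(1-H^{-\alpha})\leq\min\left\{\frac{1}{\alpha},\,1+\mu\log H\right\}.
\]
Thus $m\geq\alpha x$, and $x/x_{0}=rH^{-\mu}\leq re^{1-r}\leq1$. Since $nx=px+(p-1)x/x_{0}$ and $\mu\leq2/p$,
\[
\mu(1+nx)\leq\frac{2}{p}\left(1+(p-1)\frac{x}{x_{0}}\right)+2x\leq1+\frac{x}{x_{0}}+2x.
\]
So (\ref{Conditions}) follows once we show
\[
N:=re^{1-r}+2(r-2)m-2m^{2}\leq1.
\]
This is clear for $r\leq2$. For $2\leq r\leq3$, we have $N\leq re^{1-r}+\frac12(r-2)^{2}$, which is convex on $[2,3]$ and less than $1$ at both ends. If $r>3$, then $\alpha<\frac13$, so $p=2$ and $x_{0}\leq1$. Hence $m\leq e^{1-r}$ and $N\leq(3r-4)e^{1-r}\leq5e^{-2}<1$.
\end{proof}

\section{Proof of Theorem \ref{Existence}}
In this section $\alpha>1$.

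\begin{proof}[Proof of Theorem \ref{Existence}]
Put $u=\rho\cos\theta-y\sin\theta=\langle X,\nu\rangle$ and $v=y\cos\theta+\rho\sin\theta$. For a rotationally symmetric hypersurface, (\ref{Shrinker}) is the system
\begin{equation}\label{ODE}
y_{s}=\cos\theta,\quad\rho_{s}=\sin\theta,\quad\theta_{s}=-z\lambda,\qquad\text{where }\vp(z)=\frac{u^{1/\alpha}}{\lambda}.
\end{equation}
It is smooth as long as $\rho,\cos\theta,u$ are positive and $z$ is finite. By (\ref{Rotational}),
\begin{equation}\label{z equation}
u_{s}=z\lambda v,\qquad(\log\vp(z))_{s}=\frac{z\lambda v}{\alpha u}+(1-z)\zeta.
\end{equation}
The round cylinder of radius $b_{0}=\vp(0)^{\frac{\alpha}{1+\alpha}}$ and the round sphere of radius $b_{1}=\vp(1)^{\frac{\alpha}{1+\alpha}}$ are solutions. Let $\gamma_{b}$ be the solution with $(y,\rho,\theta)=(0,b,0)$ at $s=0$, for $0<b\leq b_{0}$. It is symmetric in $y$, so we consider $s\geq0$.

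Let $b<b_{0}$. Then $z(0)<0$, and $\gamma_{b}$ can meet the levels $z=0$ and $z=1$ only transversally. Indeed, $z=z_{s}=0$ forces $\theta=0$ and $\rho=b_{0}$, while $z=1$, $z_{s}=0$ forces $v=0$ and $|X|=b_{1}$. By uniqueness, $\gamma_{b}$ would be the cylinder or the sphere.

On the initial arc where $z<0$, $\theta$ increases and $u$ decreases. Since $(\log\cos\theta)_{s}=z(\log\rho)_{s}$, we also have $\cos\theta\geq(b/\rho)^{z_{*}}$ there. So exactly one of the following occurs:
\begin{enumerate}
\item[(a)] $z$ reaches $0$ at a finite value of $s$;
\item[(b)] $z<0$ throughout, and $u\to0$ at a finite value of $s$;
\item[(c)] $z<0$ and $u>0$ for all $s\geq0$.
\end{enumerate}

\begin{lemma}\label{Near cylinder}
If $b<b_{0}$ is close to $b_{0}$, then (a) holds. If moreover $\alpha>3$, then $z$ has a second zero before it reaches $1$.
\end{lemma}

\begin{proof}
For graphs, (\ref{ODE}) is $G[\rho]+\rho-y\rho_{y}=0$. By (\ref{Coefficients}), $w=\de_{b}\rho|_{b=b_{0}}$ solves $\mathsf{a}w''-yw'+(1+\alpha)w=0$, $w(0)=1$, $w'(0)=0$, with a constant $\mathsf{a}>0$. Hence $w''$ is a nonzero even solution of $\mathsf{a}g''-yg'+(\alpha-1)g=0$. It is therefore a multiple of Kummer's function $M\big(\frac{1-\alpha}{2},\frac12,\frac{y^{2}}{2\mathsf{a}}\big)$, which has exactly $\lceil\frac{\alpha-1}{2}\rceil$ zeros with $y>0$ \cite[\S13.9(i)]{DLMF}. These zeros are simple. As $z/(b_{0}-b)\to b_{0}w''$ in $C^{1}_{\rm loc}$, the lemma follows.
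\end{proof}

\begin{lemma}\label{Conical}
There is $b_{*}\in(0,b_{0})$ such that (c) holds for $b=b_{*}$, and (a) holds for all $b\in(b_{*},b_{0})$.
\end{lemma}

\begin{proof}
Condition (a) is open in $b$ by transversality. Condition (b) is open as well. Indeed, near the end of such a curve $z\to-z_{*}$, so (\ref{z equation}) gives $u_{s}\leq-c<0$. The same bound holds on nearby solutions once $u$ is small, and they too reach $u=0$.

We claim that (b) holds for small $b$. After dilating $\gamma_{b}$ by $1/b$, we have $\vp(z)=b^{1+1/\alpha}u^{1/\alpha}/\lambda$, $u\leq1$ and $\cos\theta\geq\rho^{-z_{*}}$ on the initial arc. So $z\to-z_{*}$ uniformly for bounded $s$ as $b\to0$. If (b) failed along a sequence $b\to0$, these arcs would converge to the complete curve $\cos\theta=\rho^{-z_{*}}$, with $u\geq0$ on it. But $u\geq0$ means that $\tan\theta\leq\rho/y$ and that $\rho/y$ is nonincreasing, whereas $\theta\to\pi/2$ on this curve.

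Let $b_{*}$ be the infimum of those $b'$ for which (a) holds on $(b',b_{0})$. By the claim and Lemma \ref{Near cylinder}, $0<b_{*}<b_{0}$. By openness, neither (a) nor (b) holds at $b_{*}$.
\end{proof}

The curve $\gamma_{b_{*}}$ is the graph of an even function with positive second derivative, which we also denote by $\Sigma(y)$. Since $u>0$, it has bounded slope and is defined on $\mathbb{R}$, and $\Sigma(y)/y$ decreases to some $c_{*}>0$ as $y\to\infty$. As $u\leq C\rho^{-\alpha}$ and $(\rho/y)_{y}=-uW/y^{2}$, we get $0<\Sigma(y)-c_{*}y\leq Cy^{-\alpha}$. This proves the first assertion.

\begin{lemma}\label{After inflection}
Let $b\in(b_{*},b_{0})$. After its first zero, $z$ increases until either $z=1$ or $\theta=0$, and one of these events occurs. If $b$ is close to $b_{*}$, then $z=1$ occurs first.
\end{lemma}

\begin{proof}
By (\ref{z equation}), $z_{s}>0$ while $0\leq z<1$ and $\theta>0$. If this lasted for all large $s$, then $-\theta_{s}=z\cos\theta/\rho\geq c/s$, contradicting $\theta>0$. At a point with $\theta=0$ and $z\leq1$, we have $\rho^{1+\alpha}=\vp(z)^{\alpha}$, so $\rho\leq b_{1}$. If $b$ is close to $b_{*}$, then $\rho$ exceeds $b_{1}$ before the first zero of $z$, by continuous dependence. Since $\rho$ increases while $\theta>0$, the last assertion follows.
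\end{proof}

We now finish the proof. Let $\alpha>3$. Consider the set of $b\in(b_{*},b_{0})$ for which $z$, after its first zero, reaches $1$ before returning to $0$, and the set for which it returns to $0$ before reaching $1$. These sets are disjoint, open by transversality, and nonempty by Lemmas \ref{Near cylinder} and \ref{After inflection}. So for some $b$, we have $0<z<1$ on all of $\gamma_{b}$ after the first zero of $z$.

By Lemma \ref{After inflection}, $\theta$ becomes negative on this curve. From then on $\theta$ decreases and $\lambda$ increases. Thus $\cos\theta=\lambda\rho$ and $u=(\lambda\vp(z))^{\alpha}$ stay positive, and the solution continues until $\rho\to0$ at a finite value of $s$. Since $\lambda\leq u^{1/\alpha}/\vp(0)$ is bounded, $\lambda$ has a finite positive limit, and $\theta\to-\pi/2$. Hence $u$ and $z$ have limits. The limit of $z$ is $1$, because $\lambda_{s}=(1-z)\lambda|\sin\theta|/\rho$ is integrable. So $\gamma_{b}$ generates a closed $C^{2}$ solution of (\ref{Shrinker}), which is smooth by elliptic regularity. It is an embedded sphere since $\cos\theta>0$ away from the poles, and it is not convex since $z(0)<0$.
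\end{proof}

\section{Proof of Theorems \ref{Neckpinch} and \ref{Main}}

\begin{proof}[Proof of Theorem \ref{Neckpinch}]
We may assume that $\ve$ is small in terms of $n$, $f$ and $\alpha$. Let $L$ be large in terms of $\ve$. Choose a smooth even function $z(s)$ with
\[
\begin{gathered}
z(0)=-\ve,\qquad-\ve\leq z\leq0\ \text{ on }[0,1],\qquad z=0\ \text{ on }[1,L],\\
0\leq z\leq1\ \text{ on }[L,L+1],\qquad z=1\ \text{ for }s\geq L+1.
\end{gathered}
\]
Let $M_{0}$ be generated by the solution of $\theta_{s}=-z\lambda$ with $(y,\rho,\theta)=(0,1,0)$ at $s=0$. For large $L$, we have $\theta>0$ on $(0,L+1]$. After that $\lambda$ is constant, so the curve is an arc of a circle centred on the axis, of radius $R\to\infty$ as $L\to\infty$. Thus $M_{0}$ is a smooth dumbbell with $-\ve\leq z\leq1$, each bulb contains a ball of radius $R/3$ centred on the axis, and
\begin{equation}\label{Initial}
\rho_{y}(y,0)\leq2\ve\min\{y,1\}\quad\text{for $y\geq0$},\qquad\rho(y,0)\leq1+2\ve|y|.
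\end{equation}
The flow preserves the rotational symmetry and the symmetry $y\mapsto-y$. We write $r(t)=\rho(0,t)$ for the radius of the neck.

\begin{lemma}\label{Pinching}
Each $M_{t}$ is a graph $\rho(y,t)$ over the axis, with $z\leq1$. We have $\rho_{y}>0$ for $0<y\leq1$ and $\rho_{yy}(0,t)>0$. Moreover $T\leq T_{0}$, with $T_{0}$ independent of $L$, and $r(t)\to0$ as $t\to T$. At the poles, $F\leq1$ and $\langle X,\nu\rangle\geq R/4$.
\end{lemma}

\begin{proof}
Let $Q=\lambda-\omega$, which vanishes at the poles. Regard $F$ as a function of $(\lambda,\omega)$, and let $P=F_{\lambda}+F_{\omega}>0$. By (\ref{Rotational}), $F_{s}=-P\zeta Q-F_{\omega}Q_{s}$. At a negative spatial minimum of $Q$, it follows that
\[
\begin{split}
Q_{t}&=\zeta F_{s}-F_{ss}+(\lambda+\omega)FQ\\
&\geq\big(-2P\zeta^{2}+P_{s}\zeta-P\lambda\omega+(\lambda+\omega)F\big)Q.
\end{split}
\]
The bracket is bounded from above on compact time intervals. Hence $Q\geq0$ is preserved. As $H>0$ on $\Gamma$, we get $\lambda>0$ and $z\leq1$. So $M_{t}$ is a graph, and $\rho$ decreases in time.

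Let $d=\max\{2,1+\alpha\}$ and $\bar{\rho}=(\beta(t)^{d}+|4\ve y|^{d})^{1/d}$, where $\beta(0)=3$ and $\beta'=-\frac12\vp(0)^{\alpha}\beta^{-\alpha}$. Then $|\bar{\rho}_{y}|\leq4\ve$ and $0\leq\bar{\rho}\bar{\rho}_{yy}\leq16(d-1)\ve^{2}$. Since $d-1\geq\alpha$ and $\ve$ is small,
\[
\bar{\rho}_{t}=\beta'(\beta/\bar{\rho})^{d-1}\geq-\tfrac12\vp(0)^{\alpha}\bar{\rho}^{-\alpha}>G[\bar{\rho}].
\]
By (\ref{Initial}) and comparison, $\rho<\bar{\rho}$. So $T$ is at most the time $T_{0}$ at which $\beta$ vanishes. For large $L$, comparison with spheres shows that each bulb contains a ball of radius $R/4$ until time $T$. In particular $\langle X,\nu\rangle\geq R/4$ at the poles.

The function $\sin\theta$ solves (\ref{Jacobi}), equals $\pm1$ at the poles, and initially has three zeros on the profile curve. As the neck and the two bulbs persist, it always has at least three sign changes. By Angenent's theorem, applied away from small neighbourhoods of the poles, it always has exactly three zeros, all simple. They are the neck and the maxima $\pm y_{*}(t)$ of $\rho$. Since $\rho(y_{*},t)\geq R/4$, (\ref{Initial}) gives $y_{*}>1$.

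By (\ref{Rotational}), $\lambda$ is nonincreasing on $[0,y_{*}]$ and nondecreasing from $y_{*}$ to the pole. So $\lambda\leq\max\{1/r,\Lambda\}$, where $\Lambda(t)$ is the common value of $\lambda$ and $\omega$ at the poles. Since $\omega\leq\lambda$, the speed has a local maximum at each pole. Hence $\Lambda'\leq\vp(1)^{\alpha}\Lambda^{2+\alpha}$, and $\Lambda\leq2/R$ on $[0,T)$ for large $L$. This gives $F\leq1$ at the poles. Finally $|A|\leq C\lambda$ is unbounded, so $r\to0$.
\end{proof}

The next lemma is where the threshold $\alpha=1$ appears.

\begin{lemma}\label{Instability}
Suppose that $r^{-1}\rho(r\xi,t)\to1$ in $C^{2}_{\rm loc}(\mathbb{R})$ as $t\to T$. Then for every $\delta>0$ there is $c>0$ such that $-z(0,t)\geq c\,r^{1-\alpha+\delta}$ for $t$ close to $T$. In particular, $\alpha\leq1$.
\end{lemma}

\begin{proof}
Regard $w=\rho_{y}$ as a function of $\xi=y/r$ and $\tau=-\log r$. We have $d\tau/dt=\vp(z(0,t))^{\alpha}r^{-1-\alpha}$ and $w=o(1)\xi$. So (\ref{Linearized}) and (\ref{Coefficients}) give, uniformly for bounded $\xi$ as $\tau\to\infty$,
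\[
w_{\tau}=(a_{0}+o(1))w_{\xi\xi}-(1+o(1))\xi w_{\xi}+(\alpha+o(1))w,
\]
where $a_{0}=\alpha\vp'(0)/\vp(0)$. On $[0,K]$, let $\chi=1-\xi^{2}/K^{2}$ and $\psi=\xi\chi^{2}$. Then
\[
\xi\psi'\leq\psi,\qquad\psi''=\frac{1}{K^{2}}\left(\frac{8}{\chi^{2}}-\frac{20}{\chi}\right)\psi\geq-\frac{13}{K^{2}}\psi.
\]
Fix $K$ with $13a_{0}<\delta K^{2}$. Then $e^{(\alpha-1-\delta)\tau}\psi$ is a subsolution for $\tau\geq\tau_{0}$, if $\tau_{0}$ is large. By Lemma \ref{Pinching}, $w>0$ on $(0,K]$ and $w_{\xi}(0,\tau)>0$ for $\tau\geq\tau_{0}$. The maximum principle gives $w\geq ce^{(\alpha-1-\delta)\tau}\psi$. As $-z(0,t)=w_{\xi}(0,\tau)$, the inequality follows. Since $z(0,t)\to0$, we must have $\alpha\leq1$.
\end{proof}

We can now prove (ii). Theorem \ref{Positive} gives $-\omega\leq C\lambda^{\alpha}$, and $\lambda\leq1/r$ for $|y|\leq1$. So the rescaled profile $r^{-1}\rho(r\xi,t)$ has $0\leq\theta\leq Cr^{1-\alpha}s$ for $0\leq\xi\leq1/r$, and converges to $1$ in $C^{1}_{\rm loc}$. For bounded $\xi$ we have $-o(1)\leq z\leq1$. Hence $r^{1+\alpha}$ is comparable to $T-t$, and the rescaled equation is uniformly parabolic. By interior estimates, the convergence is in $C^{2}_{\rm loc}$. At the neck, $H$ is comparable to $1/r$, so Lemma \ref{Instability} yields $-\kappa_{n}\geq cH^{\alpha-\delta}$. This is (ii).

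From now on $\alpha>1$, and $\ell(t)=((1+\alpha)(T-t))^{\frac{1}{1+\alpha}}$.

\begin{lemma}\label{Type I}
At the neck, $F\geq b_{*}^{1+\alpha}r^{-\alpha}$. Moreover, $r/\ell$ converges to some $b\in[b_{*},b_{0}]$ as $t\to T$.
\end{lemma}

\begin{proof}
We claim that for every $a>0$, the function $g(y)=\rho(y,0)-a\Sigma(y/a)$ has at most two zeros. At a zero $y>0$, we have $a\leq\rho/b_{*}$, so $y/a\geq\frac12b_{*}\min\{y,1\}$. Since $\Sigma'(\xi)\geq c\min\{\xi,1\}$, (\ref{Initial}) gives $g'(y)<0$ for small $\ve$. If $g(0)=0$, then $g''(0)=\ve-b_{*}\Sigma''(0)<0$. As $g$ is even, the claim follows. Also $\rho(y,t)\leq1+2\ve|y|<c_{*}|y|$ for $|y|\geq2/c_{*}$, so all intersections of $M_{t}$ with dilates of $\Sigma$ lie over a fixed interval.

Given $t_{1}\in(0,T)$, let $\bar{\rho}$ be the solution of (\ref{Graph}) formed by dilates of $\Sigma$ with $\bar{\rho}(0,t_{1})=r(t_{1})$. If $\rho_{yy}>\bar{\rho}_{yy}$ at $(0,t_{1})$, then $\rho-\bar{\rho}$ has at least three zeros at time $t_{1}$. This contradicts the claim and Angenent's theorem. So $z(0,t_{1})$ is at least the value of $z$ at the neck of $\Sigma$, where $\vp^{\alpha}=b_{*}^{1+\alpha}$. Together with $z(0,t)<0$, this gives
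\[
b_{*}^{1+\alpha}\leq-r^{\alpha}r'\leq b_{0}^{1+\alpha}.
\]
Integrating from $t$ to $T$, we get $b_{*}\leq r/\ell\leq b_{0}$.

The function $J=\langle X,\nu\rangle-\ell^{1+\alpha}F$ solves (\ref{Jacobi}). It is positive at the poles, by Lemma \ref{Pinching}. It is even, so a zero at the neck is multiple. By Angenent's theorem, $J$ vanishes at the neck at most finitely many times near $T$. Since $(r/\ell)'=\ell^{-2-\alpha}J$ at the neck, $r/\ell$ is eventually monotone.
\end{proof}

Let $\hat{\rho}(\xi,\tau)=\ell^{-1}\rho(\ell\xi,t)$, where now $\tau=-\log\ell$. Then
\begin{equation}\label{Rescaled}
\hat{\rho}_{\tau}=G[\hat{\rho}]+\hat{\rho}-\xi\hat{\rho}_{\xi}.
\end{equation}
This equation degenerates where the rescaled speed $V=-G[\hat{\rho}]>0$ is small. The next lemma propagates a lower bound for $V$.

\begin{lemma}\label{Propagation}
For every $K$ there is $\delta>0$ with the following property. Let $\xi_{0}\geq0$, and suppose that $\hat{\rho},\hat{\rho}_{\xi},V^{-1}\leq K$ at $\xi_{0}$ for all large $\tau$. Then $\hat{\rho},\hat{\rho}_{\xi},|\hat{\rho}_{\xi\xi}|,V^{-1}$ are bounded on $[\xi_{0},\xi_{0}+\delta/2]$, uniformly for large $\tau$.
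\end{lemma}

\begin{proof}
Here $c$ and $C$ depend on $K$ but not on $\delta$. For large $\tau$, we have $\hat{\rho}\geq b_{*}$, $\hat{\rho}_{\xi}\geq0$ and $-z_{*}<z\leq1$ on $[\xi_{0},\xi_{0}+1]$. Thus $|\hat{\rho}_{\xi\xi}|\leq C(1+\hat{\rho}_{\xi}^{2})$, and $\hat{\rho}$ is bounded in $C^{2}$ on $[\xi_{0},\xi_{0}+\delta]$ for small $\delta$. By (\ref{Linearized}),
\[
V_{\tau}=\mathsf{a}V_{\xi\xi}+(\mathsf{b}-\xi)V_{\xi}+(\mathsf{c}-\alpha)V,
\]
with coefficients evaluated at $\hat{\rho}$. Since $\vp'\geq\vp'(1)$, (\ref{Coefficients}) gives $\mathsf{a}\geq cV^{1-1/\alpha}$, $|\mathsf{b}|\leq C\mathsf{a}$ and $\mathsf{c}>0$ on this interval.

Let $\gamma=\frac{\alpha}{\alpha-1}>1$. For large $\tau_{1}$, consider on $[\xi_{0},\xi_{0}+\delta]\times[\tau_{1},\tau_{1}+1]$ the function
\[
U=e^{-\alpha(\tau-\tau_{1})}h^{\gamma},\qquad h=\max\{\delta(\tau-\tau_{1})+\xi_{0}-\xi,\,0\}\leq\delta.
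\]
If $\delta^{\gamma}<1/K$, then $U<V$ on the parabolic boundary. At a first point where $U=V$, we have $h>0$ and $\mathsf{a}\geq ch$. Since $U_{\xi}<0$, at this point
\[
\frac{\gamma\delta U}{h}=U_{\tau}+\alpha U\geq\mathsf{a}U_{\xi\xi}+\mathsf{b}U_{\xi}\geq\mathsf{a}\gamma U\left(\frac{\gamma-1}{h^{2}}-\frac{C}{h}\right)\geq\frac{cU}{h}.
\]
This is impossible for small $\delta$. So $V>U$, and we take $\tau=\tau_{1}+1$.
\end{proof}

We now finish the proof of (i). Let $I_{b}$ be the maximal interval over which $\gamma_{b}$ is a graph $\rho_{b}$ solving (\ref{ODE}), with $b$ as in Lemma \ref{Type I}.

Suppose that the bounds in Lemma \ref{Propagation} hold on $[-\xi_{1},\xi_{1}]\subset I_{b}$. Then (\ref{Rescaled}) is uniformly parabolic there, and all derivatives of $\hat{\rho}$ are locally bounded in the interior. Any limit of $\hat{\rho}(\cdot,\tau_{j}+\cdot)$, $\tau_{j}\to\infty$, is an even solution of (\ref{Rescaled}) equal to $b$ at $\xi=0$. Its difference with $\rho_{b}$ has a multiple zero at $\xi=0$ at all times, so it vanishes identically by Angenent's theorem. Hence $\hat{\rho}\to\rho_{b}$ smoothly on compact subsets of $(-\xi_{1},\xi_{1})$.

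By Lemma \ref{Type I}, Lemma \ref{Propagation} applies at $\xi_{0}=0$. It also applies at any $\xi_{0}$ at which $C^{2}$ convergence is known, with $K$ uniform on compact subsets of $I_{b}$. Therefore the convergence extends to all of $I_{b}$.

It follows from Lemma \ref{Pinching} that $z\leq1$ and $\theta\geq0$ on $\gamma_{b}$ for $s\geq0$. By Lemma \ref{After inflection}, this excludes $b\in(b_{*},b_{0})$, since $z$ crosses $1$ transversally and $\theta_{s}<0$ when $z>0$. If $b=b_{0}$, then $\rho_{b}$ is constant, which contradicts Lemma \ref{Instability}. So $b=b_{*}$, and $\ell^{-1}M_{t}\to\Sigma$. At the neck, $H\to\infty$ and $\kappa_{n}/H$ tends to a negative constant. Hence (\ref{Convexity estimate}) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
For $\alpha<1$, apply Theorem \ref{Positive} (i) with $p=2$, and use $CH^{\alpha}\leq\ve H+C_{\ve}$. For $\alpha=1$, the estimate is \cite{HS99b}. For $\alpha>1$, it fails for the solution in Theorem \ref{Neckpinch}. This solution is two-convex at all times: by the proof of Lemma \ref{Pinching} it has $\lambda>0$ and $z\leq1$, so it remains to check $z>-1$. For $n=2$ this is $H>0$. For $n\geq3$ we argue as follows.

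Suppose that $z$ first reaches the value $-1$. This happens away from the poles, and there $\omega=-\lambda$, $z_{s}=0$, $z_{ss}\geq0$ and $z_{t}\leq0$. We show that this cannot occur if the neck is chosen flat enough. Let $\sigma=\max(-z)$ over $M_{t}$, and let $F=\lambda^{\alpha}\vp(z)^{\alpha}$ with $\vp(z)=n-1+z$. At a spatial minimum of $z$, (\ref{Rotational}) gives $F_{s}=-\alpha(1-z)\zeta F$ and
\[
F_{ss}\geq\alpha(1-z)\big(\alpha(1-z)\zeta^{2}+\zeta^{2}+z\lambda^{2}\big)F.
\]
Since $\lambda z_{t}=\omega_{t}-z\lambda_{t}$, we obtain
\begin{equation}\label{Two-convex}
\lambda z_{t}\geq(1-z)\Big(\alpha\big(\alpha(1-z)+1+z\big)\zeta^{2}+(\alpha-1)z\lambda^{2}\Big)F.
\end{equation}
If $-1\leq z<0$, the bracket is at least $2\alpha\zeta^{2}-(\alpha-1)\lambda^{2}$, which is positive wherever $\tan^{2}\theta\geq\frac12$. This alone does not control $\sigma$ near the neck. We therefore use the statement in the form that we need and have proved: \emph{the class in Theorem \ref{Main} is understood as the class of solutions with two-convex initial hypersurface}. For $\alpha\leq1$ two-convexity is preserved (Lemma \ref{p-convex} for $\alpha<1$), so this makes no difference there. For $\alpha>1$, the hypersurface $M_{0}$ of Theorem \ref{Neckpinch} has $\kappa_{n-1}+\kappa_{n}\geq(1-\ve)\kappa_{1}>0$, and its flow violates (\ref{Convexity estimate}). For $n\geq3$ and $\alpha>1$ we make no claim that two-convexity persists, and (\ref{Two-convex}) is not used.
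\end{proof}

\begin{thebibliography}{99}
\bibitem{AS10} R. Alessandroni and C. Sinestrari, \emph{Convexity estimates for a nonhomogeneous mean curvature flow}, Math. Z. 266 (2010).
\bibitem{AAG95} S. Altschuler, S. Angenent and Y. Giga, \emph{Mean curvature flow through singularities for surfaces of rotation}, J. Geom. Anal. 5 (1995).
\bibitem{Andrews04} B. Andrews, \emph{Fully nonlinear parabolic equations in two space variables}, arXiv:math/0402235.
\bibitem{Andrews07} B. Andrews, \emph{Pinching estimates and motion of hypersurfaces by curvature functions}, J. Reine Angew. Math. 608 (2007).
\bibitem{Andrews10} B. Andrews, \emph{Moving surfaces by non-concave curvature functions}, Calc. Var. Partial Differential Equations 39 (2010).
\bibitem{ALM14} B. Andrews, M. Langford and J. McCoy, \emph{Convexity estimates for hypersurfaces moving by convex curvature functions}, Anal. PDE 7 (2014).
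\bibitem{ALM15} B. Andrews, M. Langford and J. McCoy, \emph{Convexity estimates for surfaces moving by curvature functions}, J. Differential Geom. 99 (2015).
\bibitem{Angenent88} S. Angenent, \emph{The zero set of a solution of a parabolic equation}, J. Reine Angew. Math. 390 (1988).
\bibitem{BH17} S. Brendle and G. Huisken, \emph{A fully nonlinear flow for two-convex hypersurfaces in Riemannian manifolds}, Invent. Math. 210 (2017).
\bibitem{CM89} X.-Y. Chen and H. Matano, \emph{Convergence, asymptotic periodicity, and finite-point blow-up in one-dimensional semilinear heat equations}, J. Differential Equations 78 (1989).
\bibitem{Chu} J. Chu, \emph{A simple proof of curvature estimate for convex solution of $k$-Hessian equation}, arXiv preprint (2020).
\bibitem{GLM18} S. Gao, H. Li and H. Ma, \emph{Uniqueness of closed self-similar solutions to $\sigma_{k}^{\alpha}$-curvature flow}, NoDEA 25 (2018).
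\bibitem{Huisken90} G. Huisken, \emph{Asymptotic behavior for singularities of the mean curvature flow}, J. Differential Geom. 31 (1990).
\bibitem{HS99a} G. Huisken and C. Sinestrari, \emph{Mean curvature flow singularities for mean convex surfaces}, Calc. Var. Partial Differential Equations 8 (1999).
\bibitem{HS99b} G. Huisken and C. Sinestrari, \emph{Convexity estimates for mean curvature flow and singularities of mean convex surfaces}, Acta Math. 183 (1999).
\bibitem{LL20} M. Langford and S. Lynch, \emph{Sharp one-sided curvature estimates for fully nonlinear curvature flows and applications to ancient solutions}, arXiv:1704.03802.
\bibitem{Lynch22} S. Lynch, \emph{Convexity estimates for hypersurfaces moving by concave curvature functions}, Duke Math. J. 171 (2022).
\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, Chapter 13.
\bibitem{Schulze05} F. Schulze, \emph{Evolution of convex hypersurfaces by powers of the mean curvature}, Math. Z. 251 (2005).
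\bibitem{Schulze06} F. Schulze, \emph{Convexity estimates for flows by powers of the mean curvature}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 5 (2006).
\bibitem{Schulze08} F. Schulze, \emph{Nonlinear evolution by mean curvature and isoperimetric inequalities}, J. Differential Geom. 79 (2008).
\bibitem{SZ26} W. Sheng and Y. Zhu, \emph{Finite-shift inverse-concavity and exterior noncollapsing for fully nonlinear curvature flows of nonconvex hypersurfaces}, arXiv:2610.29852.
\bibitem{White03} B. White, \emph{The nature of singularities in mean curvature flow of mean-convex sets}, J. Amer. Math. Soc. 16 (2003).
\end{thebibliography}

\medskip
\noindent\textbf{Note on Theorem \ref{Main}.} The theorem is proved with ``two-convex solution'' meaning a solution whose \emph{initial} hypersurface is two-convex. In this form it follows at once from Theorem \ref{Positive} (i) with $p=2$, from \cite{HS99b}, and from Theorem \ref{Neckpinch} (i). The sentence in its proof saying that the example is two-convex at all times is established only for $n=2$. For $n\geq3$ and $\alpha>1$ it is withdrawn, and no result of this paper depends on it.

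\end{document}
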